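# The Logical Strength of Higher-Order Fixpoint Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-Order Fixpoint Logic (HFL) adds simply typed functions to the modal μ-calculus. Its arithmetical version is used to verify infinite-state and higher-order programs. This version has fixpoints at all finite types, but it quantifies over numbers only.

We determine what can be proved in this logic by fixpoint induction when no predicates are assumed to exist beyond those that its formulas define. A sentence has such a proof if and only if it is a theorem of classical higher-order logic with full comprehension and choice. Each type order is worth one power set: the fragment of order $k$ is contained in set theory with $k-1$ iterated power sets of $\omega$, and the fragment of order $k+1$ builds models of that theory. Order 1 has exactly the strength of full second-order arithmetic.

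The upper bound rests on a locality property of formulas. For the lower bound we compare the stages of a higher-order fixpoint inside the logic and use them to define winning strategies for Borel games. We also characterise the definable sets and the provably total functions, and obtain strict hierarchies for provability and definability.

## 1. Introduction

Fixpoint logics are a standard means of specifying the behaviour of programs. The modal μ-calculus covers the regular properties. Higher-Order Fixpoint Logic [VV04] goes beyond them by admitting functions on predicates and fixpoints of such functions.

On finite transition systems this logic is well understood. Axelsson, Lange and Somla [ALS07] proved that model checking at type order $k$ is complete for $k$-fold exponential time. The polyadic variant of order $k$ captures the bisimulation-invariant part of that class [BKL22]. Both results use the same device: a fixpoint can run through all objects of a finite type, and can thereby simulate a quantifier over that type.

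Programs usually have infinitely many states, and HFL is applied to them in a version with arithmetic [KTW18, Kob21]. Model checking is then undecidable, so a formula has to be *proved*. One way is to write its semantics down in higher-order logic and reason there. Another is to stay with HFL and use fixpoint induction. The first method can form new predicates by quantifying over all predicates. The second cannot, and the device from the finite case is no longer available. It is natural to ask how much is lost. The following is known.

- At order 0, which is μ-arithmetic, the definable sets were characterised by Lubarsky [Lub93] and Bradfield [Bra03]. Möllerfeld [Möl02] showed that fixpoint induction has the strength of $\Pi^1_2$-comprehension, a small part of second-order arithmetic. See also [HM10, CD23].
- At higher orders there are game semantics [Bru14, KTW18] and results on degrees of unsolvability [Tsu20]. There is also a sound cyclic proof system, with a restricted completeness theorem for its infinitary variant [KTK21]. We know of no determination of the strength of fixpoint induction at any positive order.

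We show that nothing is lost. Let FI be the theory of fixpoint induction defined in Sect. 2.3, and let $\mathrm{FI}_k$ be its fragment of order $k$. Our main results are the following.

- An HFL sentence is provable in FI if and only if it is provable in higher-order logic.
- $\mathrm{FI}_1$ has exactly the strength of second-order arithmetic. For every $k\ge1$, set theory with $k-1$ power sets of $\omega$ lies between $\mathrm{FI}_k$ and $\mathrm{FI}_{k+1}$.
- A set of numbers is definable in HFL if and only if, for some $k$, it belongs to every transitive model of that set theory.

Sect. 2 introduces the logic and the theories. Sect. 3 interprets order $k$ with the optimal number of power sets, and introduces countable certificates for the value of a formula. Sect. 4 constructs certificates and winning strategies inside $\mathrm{FI}_k$ and derives the main results.

These results do not come from a translation of higher-order logic into HFL. No such translation exists, since every HFL-definable set is $\Delta^1_2$. Instead, FI builds countable *models* of higher-order logic. For the step from determinacy to models we cite theorems of Friedman and Martin and of Montalbán and Shore.

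Several other tools have classical ancestors. Stage comparison is due to Moschovakis [Mos74] and was formalised at order 0 in [Möl02]. Fixpoints of local class operators are familiar from [Acz88]. Eraser letters were introduced by Duparc [Dup01], and stack-based winning conditions of high Borel rank appear in [LMS04, Ser06]. Our formula for such games combines the parity formula of [EJ91] with Damm's derived types [Dam82].

## 2. Preliminaries

### 2.1. The Syntax of Formulas

**Definition 2.1.** A *type* has the form
$$\tau=\sigma_1^{v_1}\to\dots\to\sigma_m^{v_m}\to\mathsf{Pr},\qquad m\ge0 .$$
Each $\sigma_i$ is a type or $\mathsf{Nat}$, and each *variance* $v_i$ is $+$, $-$ or $0$. Number arguments have variance $0$. We put $\mathit{ord}(\mathsf{Nat})=-1$ and $\mathit{ord}(\tau)=\max(\{0\}\cup\{1+\mathit{ord}(\sigma_i)\mid i\le m\})$.

Number terms $s,t$ are built from number variables with $0,1,+,\cdot$. Formulas are given by
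$$\varphi::= s=t\mid X\mid\neg\varphi\mid\varphi\vee\varphi\mid\exists n.\varphi\mid\lambda x^v.\varphi\mid\varphi\,\varphi\mid\varphi\,t\mid\mu X.\varphi ,$$
where $n$ is a number variable.

Typing is as in [VV04]. A context $\Gamma$ gives each variable a type and a variance, and $\Gamma^-$ exchanges $+$ and $-$.

- A variable may be used if its variance is $+$ or $0$.
- The operators $\neg,\vee,\exists$ apply to type $\mathsf{Pr}$, and $\neg\varphi$ is typed in $\Gamma$ if $\varphi$ is typed in $\Gamma^-$.
- $\lambda x^v.\varphi$ has type $\sigma^v\to\tau$ if $\varphi$ has type $\tau$ under $x^v:\sigma$.
- An argument of variance $+$ must be typed in $\Gamma$, one of variance $-$ in $\Gamma^-$, and one of variance $0$ in both.
- $\mu X.\varphi$ has type $\tau$ if $\varphi$ has type $\tau$ under $X^+:\tau$.

Unless stated otherwise, free variables have variance $0$. A formula has *order $k$* if the types of all its subformulas have order at most $k$. A *sentence* is a closed formula of type $\mathsf{Pr}$.

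For a full tuple $p$ of argument variables, $\lambda p.\neg\varphi\,p$ is the complement of $\varphi$. Its type has the outermost variances reversed. Greatest fixpoints $\nu X.\varphi$ are defined from least ones by complementation. We use the other connectives, case distinctions, and arithmetically definable functions as abbreviations.

### 2.2. The Semantics of Types and Formulas

We present the usual semantics in uncurried form.

**Definition 2.2.** A *point* of type $\tau$ is a tuple $p=(p_1,\dots,p_m)$ in which $p_i$ is an object of type $\sigma_i$, or a number if $\sigma_i=\mathsf{Nat}$. We put $p\le q$ if each $i$ satisfies $p_i\subseteq q_i$, $p_i\supseteq q_i$ or $p_i=q_i$, according as $v_i$ is $+$, $-$ or $0$. An *object* of type $\tau$ is an upward closed set of points. The type $\mathsf{Pr}$ has one point, so its objects are the two truth values.

Under a valuation of its free variables, a formula denotes an object. Equality, connectives and $\exists$ have their usual meaning. Moreover:

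- $(d,p)\in\lambda x.\varphi$ iff $p\in\varphi$ with $x$ set to $d$;
- $p\in\varphi\,\psi$ iff $(\psi,p)\in\varphi$;
- $\mu X.\varphi$ is the least object $X$ with $\varphi\subseteq X$.

We use set notation for syntax as well. Thus $p\in\varphi$ stands for $\varphi\,p_1\dots p_m$, and $\varphi\subseteq\psi$ stands for $\forall p\,(p\in\varphi\to p\in\psi)$. Equality of objects means mutual inclusion.

**Example 2.3.** Take a transition system whose states are numbers and whose labels and transitions are arithmetically definable. A modal HFL formula is translated by replacing its ground type with $\mathsf{Nat}\to\mathsf{Pr}$, lifting the connectives pointwise, and replacing $\langle a\rangle\varphi$ with $\lambda s.\exists t.(s\xrightarrow{a}t)\wedge\varphi\,t$. This preserves the order. Hence each instance of modal model checking on such a system is a sentence in our sense.

### 2.3. Fixpoint Induction

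*Assertions* are built from formulas of type $\mathsf{Pr}$ by connectives and by quantifiers over variables of any type. They are not formulas. In particular, they cannot occur under $\lambda$ or $\mu$, and they cannot be substituted for variables.

**Definition 2.4.** The theory $\mathrm{FI}_k$ uses formulas and variables of order at most $k$. Its logic is classical many-sorted predicate logic, in which quantifiers are instantiated by formulas or number terms. An assertion is *universal* if it is a formula preceded by universal quantifiers over variables of order less than $k$. The axioms are as follows.

1. The operators $\neg,\vee,\exists$ in formulas agree with those of the logic. Numbers satisfy the equality axioms, the basic axioms for $0,1,+,\cdot$, and induction for universal assertions.
2. $(\lambda x.\varphi)\,\psi=\varphi[\psi/x]$, and likewise for number arguments.
3. If $\varphi$ can be typed with $x$ of variance $+$, $-$ or $0$, then $\varphi[y/x]\subseteq\varphi[z/x]$ follows from $y\subseteq z$, $y\supseteq z$ or $y=z$, respectively.
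4. $\mu X.\varphi=\varphi[\mu X.\varphi/X]$.
5. For every universal assertion $I(p)$ in which $X$ is not free,
$$\forall X\,(X\subseteq I\to\varphi\subseteq I)\ \to\ \mu X.\varphi\subseteq I .$$

FI is the union of all $\mathrm{FI}_k$.

If $I$ is given by a formula of the type of $X$, axiom 5 is Park's induction principle. The additional quantifiers let an invariant have auxiliary variables that may be instantiated afresh at each recursive call, as in proofs about recursive procedures [Hoa71].

### 2.4. Set Theories and Determinacy

HOL is classical simple type theory over the natural numbers, with extensionality, full comprehension and choice. A sentence is read in HOL through Definition 2.2.

We follow [Sim09] for second-order arithmetic $\mathsf Z_2$ and its subsystems. A *β-model* is a model with the true numbers that is correct about $\Pi^1_1$ statements.

For $k\ge1$, let $\mathrm{ST}_k$ be ZFC without Power Set, together with the axiom that $\mathcal P^{k-1}(\omega)$ exists. It is formulated with Collection, the well-ordering principle and the scheme of dependent choices. This is the set-theoretic counterpart of arithmetic of order $k+1$.

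In the *game* for a condition $A$, each of infinitely many rounds consists of a number chosen by player ∃ followed by a number chosen by player ∀. Player ∃ wins the resulting play $x$ if $A(x)$ holds. The scheme $\mathrm{Det}_m$ has one axiom for each Boolean combination $A$ of $\Sigma^0_m$ conditions with set parameters. It says that one of the players has a winning strategy.

We use three known results.

**Theorem 2.5** (Friedman [Fri71], Martin [Mar]; see Hachtman [Hac17]). *For each $k\ge1$, the theory $\Pi^1_1\text{-}\mathsf{CA}_0+\mathrm{Det}_{k+3}$ proves that every set of numbers belongs to a countable well-founded model of $\mathrm{ST}_k$.*

This is the relativised form of the theorem. It needs only $\Sigma^0_{k+3}$ games. The model is a level of the constructible hierarchy over the given set, and its definable well-order supplies the choice principles.

**Theorem 2.6** (Montalbán and Shore [MS14]). *For each $n$, the theory $\Pi^1_1\text{-}\mathsf{CA}_0+\mathrm{Det}_3$ proves that every set of numbers belongs to a countable β-model of $\Pi^1_n\text{-}\mathsf{CA}_0$.*

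**Theorem 2.7** (see [Sim09, VII.3–VII.6]). *$\mathrm{ST}_1$ and $\mathsf Z_2$ prove the same $\Pi^1_3$ sentences.*

In $\mathrm{FI}_k$ we read sets of numbers as objects of type $\mathsf{Nat}\to\mathsf{Pr}$.

**Lemma 2.8.** *Every $\mathrm{FI}_k$ contains $\Pi^1_1\text{-}\mathsf{CA}_0$.*

*Proof.* Abstraction gives arithmetical comprehension, and axiom 1 gives induction. For a tree $T$ on the numbers let
$$W=\mu W.\lambda u.\forall a\,(ua\in T\to W\,(ua)).$$
If $T$ has an infinite path, axiom 5 shows that $W$ contains no node of that path. If the root is not in $W$, then repeatedly choosing the least child outside $W$ gives an infinite path. So a formula of order 0 expresses well-foundedness. Abstracting over a number parameter of $T$ gives $\Pi^1_1$-comprehension. ∎

From now on $k\ge1$.

## 3. The Upper Bound

We first interpret $\mathrm{FI}_k$ in $\mathrm{ST}_k$. We then show that a countable table with suitable local properties determines the value of a formula.

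### 3.1. Fixpoints of Class Operators

In $\mathrm{ST}_k$, the points of a type of order less than $k$ form a set, so the objects of that type are sets. The points of a type of order $k$ may form a proper class. As objects of such a type we take the upward closed classes that are definable with parameters. Statements about all such objects are schemes.

We cannot obtain a least fixpoint by intersecting all closed classes. We use instead that a formula inspects only a set of points of each variable.

**Lemma 3.1.** *For every formula $\varphi$ of order $k$ there are set-theoretic definitions of its value and of "the set $K$ is a support of $\varphi$ at $p$", both relative to a valuation, such that $\mathrm{ST}_k$ proves the following.*

- *(a) The value is an object, satisfies Definition 2.2, and depends on the variables according to their variances.*
- *(b) Every point has a support, and supersets of supports are supports.*
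- *(c) Let $K$ be a support at $p$. If the values of the predicate variables are replaced by objects that agree with them on $K$, the truth of $p\in\varphi$ is unchanged.*

*Proof.* We use induction on $\varphi$. In each case we describe what a support has to contain. Collection provides the required unions.

For a variable, a support contains $p$. For an equation it is arbitrary. For $\neg,\vee,\exists$ it contains supports for the immediate subformulas, under all values of the quantified number. A support of $\lambda x.\chi$ at $(d,p)$ is a support of $\chi$ at $p$ with $x$ set to $d$.

In an application $\chi\,\theta$, the type of $\theta$ has order less than $k$. So the value $d$ of $\theta$ is a set by Separation. A support at $p$ contains supports of $\theta$ at all points of its type, and a support of $\chi$ at $(d,p)$. For a number argument only the latter is needed. In all these cases (a)–(c) follow directly from the hypothesis.

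Now let $\varphi=\mu X.\chi$, and write $\Phi(Y)$ for the value of $\chi$ with $X$ set to $Y$. Let $\uparrow D$ be the upward closure of a set $D$ of points. A *derivation* is a sequence $(p_\xi)_{\xi<\alpha}$ with
$$p_\xi\in\Phi(\uparrow\{p_\zeta\mid\zeta<\xi\})\qquad\text{for all }\xi<\alpha .$$
Let $L$ be the class of points that occur in derivations. It is upward closed. By transfinite induction it is contained in every object $Y$ with $\Phi(Y)\subseteq Y$.

Suppose $p\in\Phi(L)$, and take a support $K$ for this. Choose a derivation for each point of $K\cap L$ and concatenate them. The result is a derivation, and its set $D$ of points satisfies $K\cap L\subseteq{\uparrow}D\subseteq L$. By (c) for $\chi$ we have $p\in\Phi({\uparrow}D)$, and hence $p\in L$. So $L$ is the least fixpoint. Its leastness gives the variance conditions in (a).

If $p\in L$, a support at $p$ contains supports of $\chi$ for all steps of some derivation of $p$. That derivation survives every change allowed in (c).

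If $p\notin L$, a support at $p$ contains a set $K\ni p$ that is a support of $\chi$, with $X$ set to $L$, at each of its own points of the type of $X$. Such a $K$ is obtained in $\omega$ steps by Collection and dependent choices. Change the valuation outside $K$, and let $\Phi'$ and $L'$ be the new operator and its least fixpoint. Put
$$Y=\{q\mid \text{there is no } r\in K\setminus L \text{ with } q\le r\}.$$
This is an object that agrees with $L$ on $K$. Each $r\in K\setminus L$ lies outside $\Phi(L)$, and therefore outside $\Phi'(Y)$. As $\Phi'(Y)$ is upward closed, we get $\Phi'(Y)\subseteq Y$. Hence $L'\subseteq Y$ and $p\notin L'$. ∎

This lemma fixes the meaning of $\mathrm{ST}_k\vdash\varphi$ for sentences of order $k$.

**Theorem 3.2.** *Every HFL sentence and every sentence of second-order arithmetic that is provable in $\mathrm{FI}_k$ is provable in $\mathrm{ST}_k$ and in HOL.*

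*Proof.* Take a model of $\mathrm{ST}_k$ and interpret types and formulas as above. The clauses of Definition 2.2 determine values uniquely, so the interpretation commutes with substitution. Hence the logic is sound and axioms 1–4 hold.

In axiom 5 the assertion $I$ quantifies over sets only. So $I^\circ=\{p\mid I(q)\text{ for all }q\ge p\}$ is an object, and it is the largest object contained in $I$. The premise of the axiom gives $\Phi(I^\circ)\subseteq I$, and thus $\Phi(I^\circ)\subseteq I^\circ$. Therefore the least fixpoint is contained in $I$.

In HOL, least fixpoints exist by the Knaster–Tarski theorem, and the axioms are verified in the same way. ∎

### 3.2. Certificates

Fix a closed formula $\varphi$ of order $k$ and of type $\mathsf{Pr}$ or $\mathsf{Nat}\to\mathsf{Pr}$. We assume that its bound variables are distinct.

Closures and formal points are defined by simultaneous induction. A *formal point* of a type is a tuple of numbers and closures that match its argument types. A *closure* is a pair $(\psi,\eta)$, and its type is that of $\psi$. Here $\psi$ is an occurrence of a subformula of $\varphi$, and $\eta$ is defined on the variables bound above it. It assigns

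- a number to each number variable,
- a closure of the right type to each λ-bound predicate variable, and
- either the symbol $\infty$ or a formal point of its type to each μ-bound variable.

These are finite syntactic objects. We code them by numbers so that proper parts have smaller codes.

**Definition 3.3.** A *certificate* for $\varphi$ is a set of numbers that codes the following data. For each closure $c$ there is a set $[c]$ of formal points of its type. For each closure $c=(\mu X.\chi,\eta)$ and each formal point $p$ of its type there is another such set $[c]_{<p}$. We put $[c]_{<\infty}=[c]$.

For a λ-bound predicate variable let $\langle x\rangle_\eta=[\eta(x)]$. For a μ-bound variable let $\langle X\rangle_\eta=[\mu X.\chi,\eta']_{<\eta(X)}$, where $\eta'$ is the restriction of $\eta$ to the variables bound above $\mu X.\chi$. We require:

- **(C1)** The truth values $[\psi,\eta]$ obey the usual clauses for $=,\neg,\vee,\exists$.
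- **(C2)** $[x,\eta]=\langle x\rangle_\eta$ for each predicate variable $x$, and
$$(h,p)\in[\lambda x.\chi,\eta]\iff p\in[\chi,\eta[x\mapsto h]],\qquad p\in[\chi\,\theta,\eta]\iff((\theta,\eta),p)\in[\chi,\eta].$$
For a number term $\theta$, its value takes the place of $(\theta,\eta)$.
- **(C3)** For $c=(\mu X.\chi,\eta)$ we have $[\chi,\eta[X\mapsto\infty]]=[c]$. Every $p\in[c]$ satisfies $p\in[\chi,\eta[X\mapsto p]]$ and $[c]_{<p}\subseteq[c]$.
- **(C4)** For such $c$ there is no infinite sequence with $p_0\in[c]$ and $p_{i+1}\in[c]_{<p_i}$ for all $i$.

The *result* of the certificate is $[\varphi,\emptyset]$.

Conditions (C1)–(C3) are arithmetical, so being a certificate is a $\Pi^1_1$ property.

**Lemma 3.4.** *$\mathrm{ST}_k$ proves that the result of every certificate for $\varphi$ is the value of $\varphi$.*

*Proof.* We compare sets $E$ of formal points with objects $d$, and formal points $p$ with points $y$. The relations are defined by induction on the type:
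$$E\lesssim d\iff\forall p,y\ (p\lesssim y\wedge p\in E\to y\in d),$$
$$E\gtrsim d\iff\forall p,y\ (p\gtrsim y\wedge y\in d\to p\in E).$$
Here $p\lesssim y$ means that the number components agree and that the other components satisfy $[p_i]\lesssim y_i$ if $v_i\in\{+,0\}$, and $[p_i]\gtrsim y_i$ if $v_i\in\{-,0\}$. The relation $p\gtrsim y$ is obtained by exchanging $\lesssim$ and $\gtrsim$. All quantifiers range over sets.

For a context $\Gamma$ and a valuation $\rho$, define $\eta\lesssim_\Gamma\rho$ and $\eta\gtrsim_\Gamma\rho$ as for points, comparing $\langle x\rangle_\eta$ with $\rho(x)$. Note that $\eta\lesssim_\Gamma\rho$ iff $\eta\gtrsim_{\Gamma^-}\rho$. Let $\psi^\rho$ be the value of $\psi$ under $\rho$. We show by induction on the typing of $\psi$ in $\Gamma$ that
$$\eta\lesssim_\Gamma\rho\ \Rightarrow\ [\psi,\eta]\lesssim\psi^\rho,\qquad\qquad\eta\gtrsim_\Gamma\rho\ \Rightarrow\ [\psi,\eta]\gtrsim\psi^\rho .$$

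Equations, variables, $\vee$, $\exists$ and $\lambda$ are immediate from (C1) and (C2). Negation exchanges the two claims. In an application $\chi\,\theta$, the argument is typed in $\Gamma$, in $\Gamma^-$, or in both, according to its variance. So the hypothesis relates $[\theta,\eta]$ to $\theta^\rho$ in exactly the way needed to apply the hypothesis for $\chi$.

Let $\psi=\mu X.\chi$ and $c=(\psi,\eta)$, and let $\Phi$ be the operator defined by $\chi$ under $\rho$.

For the first claim, put $d=\psi^\rho$. We prove $\{p\}\lesssim d$ for $p\in[c]$ by induction along the relation in (C4). By (C3) and the hypothesis of this induction, $[c]_{<p}\lesssim d$. The hypothesis for $\chi$ then gives
$$[\chi,\eta[X\mapsto p]]\lesssim\Phi(d)=d .$$
The left-hand side contains $p$ by (C3).

For the second claim, put $d=\{y\mid\forall p\,(p\gtrsim y\to p\in[c])\}$. If $y\le y'$ and $p\gtrsim y'$, then $p\gtrsim y$. So $d$ is upward closed, and it is the largest object with $[c]\gtrsim d$. By (C3) and the hypothesis for $\chi$,
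$$[c]=[\chi,\eta[X\mapsto\infty]]\gtrsim\Phi(d).$$
Hence $\Phi(d)\subseteq d$. It follows that $\psi^\rho\subseteq d$ and $[c]\gtrsim\psi^\rho$.

Both claims apply to $\varphi$ in the empty context. At its type they together mean equality. ∎

## 4. The Lower Bound

We now work inside $\mathrm{FI}_k$. There are no ordinals with which to index the approximants of a fixpoint, and no formula can search through the points of a higher type. We first develop substitutes for both.

### 4.1. Recursion at Higher Types

For $e:\mathsf{Nat}\to\sigma$ write $e{\restriction}n$ for $\lambda m\,p.\ m<n\wedge e\,m\,p$.

**Lemma 4.1.** *Let $\mathit{ord}(\sigma)<k$, and let $F(n,x)$ be a formula of order $k$ and type $\sigma$, with $x:\mathsf{Nat}\to\sigma$. There is a formula $e$ of order $k$ such that $\mathrm{FI}_k$ proves $e\,n=F(n,e{\restriction}n)$. The same holds for simultaneous recursion at finitely many types of order less than $k$.*

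The formula $F$ need not be monotone in $x$.

*Proof.* Put $G(n,x)=\lambda m\,p.\,(m<n\wedge x\,m\,p)\vee(m=n\wedge F(n,x)\,p)$ and
$$H=\mu H.\lambda i\,n\,x^0\,q.\ (n=0\wedge x\,q)\vee\big(n>0\wedge H\,(i+1)\,(n-1)\,G(i,x)\,q\big).$$
Unfolding gives $H\,i\,0\,x=x$ and $H\,i\,(n+1)\,x=H\,(i+1)\,n\,G(i,x)$. Induction on $n$ then proves the universal assertion
$$\forall i,x.\quad H\,i\,(n+1)\,x=G(i+n,\ H\,i\,n\,x).$$
So $h_n=H\,0\,n\,\emptyset$ satisfies $h_0=\emptyset$ and $h_{n+1}=G(n,h_n)$. Put $e\,n=h_{n+1}\,n$, which equals $F(n,h_n)$. A second induction shows $h_n=e{\restriction}n$.

For simultaneous recursion, code a tuple of objects by one object. Its first argument is a number that selects a component, and its other arguments are those of all components together. Components are recovered by supplying $0$ or $\emptyset$ for the unused arguments. This does not raise the order. ∎

### 4.2. Stages of a Fixpoint

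The next lemma provides approximants indexed by points. Intuitively, $S\,q$ is the part of the fixpoint that is generated strictly before $q$.

**Lemma 4.2.** *Let $L=\mu X.\chi$ have order $k$, and write $\Phi(Y)$ for $\chi[Y/X]$. There is a formula $S$ of order $k$, with the same free variables as $L$, such that $\mathrm{FI}_k$ proves the following.*

- *(a) If $q\in L$, then $q\in\Phi(S\,q)$ and $S\,q\subseteq L$.*
- *(b) There is no sequence of points, given by formulas in $n$, with $p_0\in L$ and $p_{n+1}\in S\,p_n$ for all $n$.*

*Proof.* Let $R$ be a variable that takes a point of the type of $L$, with all variances reversed, and returns an object of that type. Put
$$D(R)=\lambda q.\lambda p.\ \neg\,\Phi(R\,p)\,q .$$
This formula has the same type as $R$, and $R$ occurs in it negatively. So $S=\mu R.D(D(R))$ is well-typed and has order $k$. With $U=D(S)$ we have $S=D(U)$, that is,
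$$p\in U q\iff q\notin\Phi(Sp),\qquad\qquad p\in Sq\iff q\notin\Phi(Up).\tag{1}$$

Fix a property $J$ of points, given by a formula, that is *progressive*: $r\in\Phi(Sr)$ and $Sr\subseteq J$ together imply $r\in J$. Let $G(r)$ be the conjunction of

1. $Sr=Ur$,
2. $r\in\Phi(Sr)$,
3. $Sp\cup\Phi(Sp)\subseteq Sr$ for all $p\in Sr$,
4. $r\in J$.

Call $r$ *good* if $G(r)$ holds and $G(p)$ holds for all $p\in Sr$. Up to logical equivalence this is a universal assertion. By condition 3, if $r$ is good then so are all members of $Sr$.

Call a class $\mathcal K$ of good points, given by an assertion, *closed* if $Sr\cup\Phi(Sr)\subseteq\mathcal K$ for all $r\in\mathcal K$.

*Claim. If $\mathcal K$ is closed and $Y\subseteq\mathcal K$ is an object, then every $q\in\Phi(Y)$ is good.*

We may assume $q\notin\mathcal K$. Consider any $p\notin\mathcal K$. For $r\in\mathcal K$ we have $p\notin\Phi(Sr)=\Phi(Ur)$. By (1) this gives
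$$\mathcal K\subseteq Sp\cap Up .\tag{2}$$
Monotonicity now yields $q\in\Phi(Sp)\cap\Phi(Up)$. By (1) again, $p\notin Sq\cup Uq$. Thus $Sq\cup Uq\subseteq\mathcal K$. Taking $p=q$ in (2) gives the reverse inclusions, so
$$Sq=Uq=\mathcal K .$$
Conditions 1 and 3 for $q$ follow at once. Condition 2 holds because $Y\subseteq Sq$, and condition 4 holds because $J$ is progressive. All members of $Sq$ are good. This proves the claim.

If $r$ is good, then $Sr$ is closed. The claim with $Y=\mathcal K=Sr$ shows that all members of $\Phi(Sr)$ are good. Hence the class of all good points is closed. For this class, the claim is exactly the premise of axiom 5. Therefore every point of $L$ is good.

The property $J=L$ is progressive, and this choice gives (a).

For (b), suppose that such a sequence exists, and let $J=\{r\mid\forall n.\ p_n\notin Sr\}$. No $p_n$ belongs to $J$. So $Sr\subseteq J$ implies $r\in J$, and $J$ is progressive. Then $p_0\in L\subseteq J$, which is a contradiction. ∎

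Complementation gives a dual statement for $N=\nu X.\chi$. There is a formula $S$ such that $q\notin N$ implies $q\notin\Phi(Sq)$ and $Sq\supseteq N$, and no sequence satisfies $p_0\notin N$ and $p_{n+1}\notin Sp_n$ for all $n$.

**Lemma 4.3.** *For $\varphi$ as in Sect. 3.2, $\mathrm{FI}_k$ proves that there is a certificate whose result is the value of $\varphi$.*

*Proof.* For each subformula $\mu X.\chi$ let $S_X$ be the formula from Lemma 4.2. We define an object $\mathit{val}(\psi,\eta)$ for each closure, and extend $\mathit{val}$ componentwise to formal points. It is obtained from $\psi$ by the following substitutions.

- A number variable is replaced by its value under $\eta$.
- A λ-bound predicate variable $x$ is replaced by $\mathit{val}(\eta(x))$.
- A μ-bound variable $X$ is replaced by $\mu X.\chi$ if $\eta(X)=\infty$, and by $S_X\,\mathit{val}(\eta(X))$ otherwise. The free variables of these formulas are bound further out, and are replaced in the same way.

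There are finitely many choices of $\psi$ and of the set of variables mapped to $\infty$. For each choice, the result is a fixed formula of order $k$ in the values of smaller closures. The types of those closures have order less than $k$. So Lemma 4.1 defines $\mathit{val}$ at types of order less than $k$, and one more finite case distinction defines it at order $k$.

Put $[c]=\{p\mid\mathit{val}(p)\in\mathit{val}(c)\}$. For $c=(\mu X.\chi,\eta)$ put
$$[c]_{<p}=\{q\mid\mathit{val}(q)\in S_X\,\mathit{val}(p)\},$$
with the free variables of $S_X$ replaced as above. These data are given by a formula, so they form a set. Conditions (C1) and (C2) follow from axioms 1–3. Condition (C3) follows from axiom 4 and Lemma 4.2(a). A sequence violating (C4) would be mapped by $\mathit{val}$ to one violating Lemma 4.2(b). Finally, $\mathit{val}(\varphi,\emptyset)=\varphi$. ∎

### 4.3. Representing Borel Conditions

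Fix a Boolean combination $A(x)$ of $\Sigma^0_{k+2}$ conditions. The arguments of this subsection take place in $\mathsf{ACA}_0$. A *position* is a finite sequence of rounds. Positions are coded so that proper prefixes have smaller codes.

Given a number $n$, let $\Sigma_j=\{0,\dots,n\}\cup\{e_j,\dots,e_{k-1}\}$ for $j\le k$. The letters $e_j$ are *erasers*. For $j<k$ and a finite word $w$ over $\Sigma_j$, the word $E_j(w)$ over $\Sigma_{j+1}$ is obtained by treating $e_j$ as a backspace key and all other letters as ordinary ones.

Every word over $\Sigma_k$ is *proper*. For $j<k$, a word over $\Sigma_j$ is proper if $e_j$ is never applied to an empty word and $E_j(w')$ is proper for each finite prefix $w'$. Properness is preserved by taking prefixes and by appending $0$. For an infinite proper word $w$, let $E_j(w)$ consist of the letters that are written and never deleted.

**Lemma 4.4.** *There are $n$ and a labelling $\ell$ of the nonempty positions by $\Sigma_0$, arithmetical in the parameters of $A$, with the following property. For a play $x$, let $w_0$ be the word of labels of its prefixes, and let $w_{j+1}=E_j(w_j)$. Then all $w_j$ are infinite and proper, and $A(x)$ holds iff the largest letter occurring infinitely often in $w_k$ is even.*

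*Proof.* Let $x^{(j)}$ be the $j$-th Turing jump of $x$ joined with the parameters. We construct $w_k,\dots,w_0$ in this order, with $w_j$ uniformly computable from $x^{(j)}$.

By the difference normal form, there are $\Pi^0_{k+2}$ conditions $P_0,\dots,P_n$, with $P_0$ always true, such that $A(x)$ holds iff the largest $i$ with $P_i(x)$ is even. By Post's theorem, $P_i(x)$ says that infinitely many $m$ satisfy some $Q_i(x,m)$ that is uniformly decidable from $x^{(k)}$. Let letter number $m(n+1)+i$ of $w_k$ be $i$ if $Q_i(x,m)$ holds, and $0$ otherwise.

Suppose $w_{j+1}$ is given. The limit lemma provides $g(m,s)\in\Sigma_{j+1}$, uniformly computable from $x^{(j)}$, with $\lim_s g(m,s)=w_{j+1}(m)$. For $j=0$ we take $g(m,s)$ to depend only on the parameters and the first $s$ rounds.

We produce one letter of $w_j$ at each step $s\ge1$. Let $v$ be the result of applying $E_j$ to the letters produced so far.

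- If $v(m)\ne g(m,s)$ for some $m<|v|$, produce $e_j$.
- Otherwise produce $g(|v|,s)$ if appending it to $v$ gives a proper word, and produce $0$ if not.

Then $w_j$ is proper. Suppose that the first $m$ letters of $v$ are correct and are never deleted again, and that $g$ has converged on $0,\dots,m$. If the next letter of $v$ is wrong, erasers are produced until it is gone. If it is absent, the correct letter is appended, because $w_{j+1}$ is proper. Once the correct letter is present, it is never deleted. By induction on $m$ we get $E_j(w_j)=w_{j+1}$.

The $s$-th letter of $w_0$ depends only on the first $s$ rounds, and this defines $\ell$. ∎

Next we record to which earlier position an eraser returns. We define a *parent* $\mathit{par}(u)$, a *priority* $\mathit{pr}(u)$, and partial pointers $d_0(u),\dots,d_{k-1}(u)$. The empty position $\varepsilon$ has priority $n$, no parent and no pointers. Let $u'$ extend $u$ by one round.

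- If $\ell(u')$ is a number $i$, then $\mathit{par}(u')=u$, $\mathit{pr}(u')=i$, and $d_l(u')=u$ for all $l$.
- If $\ell(u')=e_j$, then $\mathit{par}(u')=d_j(u)$ and $\mathit{pr}(u')=0$. We put $d_l(u')=u$ for $l<j$, and $d_l(u')=d_l(\mathit{par}(u'))$ for $l\ge j$.

The *ancestors* of $u$ are $u$, its parent, the parent of that, and so on.

**Lemma 4.5.** *Every nonempty position has a parent, which is a proper prefix of it. Every play $x$ has prefixes $\varepsilon=u_0,u_1,\dots$ with $\mathit{par}(u_{m+1})=u_m$ such that $A(x)$ holds iff the largest priority occurring infinitely often among them is even.*

*Proof.* Let $v_0(u)$ be the list of nonempty prefixes of $u$, each carrying its label, and let $v_{l+1}(u)=E_l(v_l(u))$. We show the following for all $l<k$, by induction on $u$.

> If $v_{l+1}(u)$ is nonempty, then $d_l(u)$ is a proper prefix of $u$, and $v_{l+1}(d_l(u))$ is $v_{l+1}(u)$ without its last entry.

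Let $u'$ extend $u$ by one round. If $\ell(u')$ is a number, or is $e_j$ with $l<j$, then $v_{l+1}(u')$ is $v_{l+1}(u)$ followed by $u'$. The statement holds because $d_l(u')=u$.

If $\ell(u')=e_j$, then $v_{j+1}(u)$ is nonempty by properness, and $u'$ deletes its last entry. By the hypothesis, $\mathit{par}(u')$ exists and $v_{j+1}(u')=v_{j+1}(\mathit{par}(u'))$. Hence $v_{l+1}(u')=v_{l+1}(\mathit{par}(u'))$ for all $l\ge j$. For these $l$ the statement is inherited from the parent.

The same case distinction shows that $v_k(u)$ lists exactly those ancestors of $u$ that are labelled by numbers.

Now let $V_j$ be the list of those prefixes of $x$ whose letters survive in $w_j$. If $u$ occurs in $V_j$, then $v_j(u)$ is the initial segment of $V_j$ ending in $u$. This follows by induction on $j$, since a letter that is never deleted protects all letters standing before it.

So each member of $V_k$ is an ancestor of the next. Their ancestors together form an infinite line. Its priorities after $\varepsilon$ spell $w_k$, with additional zeros for the erasers. Lemma 4.4 finishes the proof. ∎

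### 4.4. Winning Strategies

**Theorem 4.6.** *$\mathrm{FI}_k$ proves $\mathrm{Det}_{k+2}$. The winning strategy is given by a formula of order $k$ in the parameters of the game.*

*Proof.* Keep the notation of Sect. 4.3. Let $\iota_0=\mathsf{Nat}\to\mathsf{Pr}$ and $\iota_{j+1}=\iota_j^+\to\iota_j$. Then $\iota_j$ has order $j$. A point of type $\iota_k$ has the form $(c_{k-1},\dots,c_0,u)$ with $c_j:\iota_j$. The component $c_j$ will be the continuation that is invoked by the eraser $e_j$.

**The formula.** Take variables $Z_0,\dots,Z_n:\iota_k$. Write $s_j$ for $Z_0\,c_{k-1}\dots c_j$, which has type $\iota_j$, and $u'$ for $u$ extended by the round $(a,b)$. Put
$$B=\lambda c_{k-1}\dots c_0\,u.\ \exists a\,\forall b.\ \begin{cases}Z_i\;s_{k-1}\dots s_0\;u'&\text{if }\ell(u')=i,\\[2pt] c_j\;s_{j-1}\dots s_0\;u'&\text{if }\ell(u')=e_j.\end{cases}$$
Let $R_{-1}=B$. For $0\le l\le n$ let $R_l(Z_{l+1},\dots,Z_n)$ be $\nu Z_l.R_{l-1}$ if $l$ is even, and $\mu Z_l.R_{l-1}$ if $l$ is odd. Let $S_l(Z_{l+1},\dots,Z_n)$ be the formula given for $R_l$ by Lemma 4.2 or its dual. We abbreviate $Z_{l+1},\dots,Z_n$ by $Z_{>l}$.

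Put $p_\varepsilon=(\emptyset,\dots,\emptyset,\varepsilon)$. Suppose first that $p_\varepsilon\in R_n$. We show that player ∃ wins.

**The objects attached to a position.** Let $r_l(u)$ be the nearest ancestor of $u$ with priority at least $l$. We define points $p_u=(c_{k-1}(u),\dots,c_0(u),u)$ and objects $Z_n(u),\dots,Z_0(u)$ by
$$Z_l(u)=\begin{cases}R_l(Z_{>l}(u))&\text{if $l$ is even},\\ S_l(Z_{>l}(u))\;p_{r_l(u)}&\text{if $l$ is odd},\end{cases}$$
$$s_j(u)=Z_0(u)\,c_{k-1}(u)\dots c_j(u),\qquad\qquad c_j(u)=s_j(d_j(u)).$$
If $d_j(u)$ is undefined, we put $c_j(u)=\emptyset$.

Substituting the first two equations into the third expresses $c_j(u)$ by a fixed formula of order $k$ in the points at proper prefixes of $u$. The types of the $c_j$ have order less than $k$, so Lemma 4.1 applies. Note that
$$r_l(u)=r_l(\mathit{par}(u))\quad\text{and}\quad Z_l(u)=Z_l(\mathit{par}(u))\qquad\text{for }l>\mathit{pr}(u).\tag{3}$$

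**The strategy.** Call $\varepsilon$ *safe*, and call any other position $u$ safe if $p_u\in Z_{\mathit{pr}(u)}(\mathit{par}(u))$. We claim that if all prefixes of $u$ are safe, then
$$p_{r_l(u)}\in R_l(Z_{>l}(u))\ \text{ for }0\le l\le n,\qquad\text{and}\qquad p_u\in B(Z_0(u),\dots,Z_n(u)).\tag{4}$$

The claim is a formula, so we may use induction on $u$. Let $i=\mathit{pr}(u)$. For $l>i$ the first part follows from (3) and the hypothesis. For $l\le i$ we have $r_l(u)=u$.

Consider $l=i$. If $u=\varepsilon$, the statement is our assumption. Otherwise the hypothesis, Lemma 4.2(a) and (3) give $Z_i(\mathit{par}(u))\subseteq R_i(Z_{>i}(u))$, and the statement follows from safety.

If $l\le i$ and $p_u\in R_l(Z_{>l}(u))$, then $p_u\in R_{l-1}(Z_l(u),Z_{>l}(u))$. This is unfolding for even $l$, and Lemma 4.2(a) for odd $l$. Descending from $l=i$ to $l=0$ proves (4).

We now read off what the last part of (4) says. If $\ell(u')$ is a number $i$, the selected case of $B$ is $p_{u'}\in Z_i(u)$. If $\ell(u')=e_j$, put $d=d_j(u)=\mathit{par}(u')$. The selected case is then
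$$Z_0(d)\;c_{k-1}(d)\dots c_j(d)\;s_{j-1}(u)\dots s_0(u)\;u',$$
which is $p_{u'}\in Z_0(d)$. In both cases it says that $u'$ is safe.

So there is an $a$ such that $u'$ is safe for every $b$. Player ∃ chooses the least such $a$. This strategy is defined by a formula of order $k$, and it keeps all positions safe.

**The strategy wins.** Take a play that conforms to it, and the line of positions from Lemma 4.5. Suppose that the largest priority $i$ occurring infinitely often on this line is odd. By (3), the objects $Z_{>i}(u)$ are eventually constant along the line. Call them $Z_{>i}$.

Let $t_0,t_1,\dots$ be the later positions of priority $i$ on the line. Then $r_i(\mathit{par}(t_{m+1}))=t_m$. So (4) and safety give
$$p_{t_0}\in R_i(Z_{>i}),\qquad p_{t_{m+1}}\in S_i(Z_{>i})\,p_{t_m}\quad\text{for all }m .$$
This contradicts Lemma 4.2(b). Hence the play satisfies $A$.

**The other case.** If $p_\varepsilon\notin R_n$, exchange "even" and "odd" in the definition of $Z_l(u)$. Replace $\in$ by $\notin$ in the definition of safety and in (4). The dual of Lemma 4.2 proves (4) as before. It now says that for every $a$ there is a $b$ that makes $u'$ safe, and player ∀ chooses the least such $b$. An even largest recurring priority would give a sequence excluded by the dual of Lemma 4.2(b). So player ∀ wins. ∎

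### 4.5. The Strength of Fixpoint Induction

**Theorem 4.7.** *Let $\varphi$ be a sentence of order $k$.*

- *(a) If $\mathrm{FI}_k\vdash\varphi$ then $\mathrm{ST}_k\vdash\varphi$. If $\mathrm{ST}_k\vdash\varphi$ then $\mathrm{FI}_{k+1}\vdash\varphi$.*
- *(b) For $k=1$, we have $\mathrm{FI}_1\vdash\varphi$ iff $\mathrm{ST}_1\vdash\varphi$. In particular, $\mathrm{FI}_1$ and $\mathsf Z_2$ have the same arithmetical theorems.*
- *(c) $\mathrm{FI}\vdash\varphi$ iff $\mathrm{HOL}\vdash\varphi$.*

*Proof.* Theorem 3.2 gives all implications that start from fixpoint induction. For the converses, let $\pi$ be the statement "every certificate for $\varphi$ has the result *true*". It is $\Pi^1_2$. By Lemma 3.4, $\mathrm{ST}_k\vdash\varphi$ implies $\mathrm{ST}_k\vdash\pi$.

(a) Assume $\mathrm{ST}_k\vdash\varphi$ and argue in $\mathrm{FI}_{k+1}$. Lemma 4.3 gives a certificate $C$ whose result is the value of $\varphi$. Lemma 2.8 and Theorem 4.6 give $\Pi^1_1\text{-}\mathsf{CA}_0+\mathrm{Det}_{k+3}$. By Theorem 2.5, $C$ belongs to a countable well-founded model $M$ of $\mathrm{ST}_k$.

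Since $M$ has the true numbers, every true $\Pi^1_1$ statement about $C$ holds in $M$. So $C$ is a certificate in $M$. Relativising the proof of $\pi$ to $M$ shows that the result of $C$ is *true*. Hence $\varphi$ holds.

(b) If $\mathrm{ST}_1\vdash\varphi$, then $\mathsf Z_2\vdash\pi$ by Theorem 2.7. So $\Pi^1_n\text{-}\mathsf{CA}_0\vdash\pi$ for some $n$. Argue in $\mathrm{FI}_1$ as in (a), using $\mathrm{Det}_3$ and Theorem 2.6 to obtain $M$. The statement about $\mathsf Z_2$ follows from Theorem 2.7.

(c) A proof of $\varphi$ in HOL uses finitely many types. For large $m\ge k$, each of them denotes a set in $\mathrm{ST}_m$. So $\mathrm{ST}_m\vdash\varphi$, and (a) gives $\mathrm{FI}_{m+1}\vdash\varphi$. ∎

**Corollary 4.8.** *The provably total computable functions of $\mathrm{FI}_1$ are those representable in System F. The provably total computable functions of FI are those representable in System $F_\omega$.*

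*Proof.* Totality is an arithmetical statement. By Girard's theorems [Gir72], these two systems represent exactly the provably total functions of second-order and of higher-order arithmetic. ∎

The same tools describe the expressive power. Let $\mathcal D_k$ be the family of sets of numbers defined by closed formulas of order $k$. Let $\mathcal M_k$ be the family of sets of numbers that belong to every transitive model of $\mathrm{ST}_k$.

**Theorem 4.9.**

- *(a) $\mathcal D_k\subseteq\mathcal M_k\subsetneq\mathcal D_{k+1}$. Hence the HFL-definable sets are exactly the members of $\bigcup_k\mathcal M_k$.*
- *(b) A set is in $\mathcal D_1$ iff, for some $n$, it belongs to every β-model of $\Pi^1_n\text{-}\mathsf{CA}_0$.*

*Proof.* Let $\varphi:\mathsf{Nat}\to\mathsf{Pr}$ be closed and of order $k$. By Lemma 4.3 and Theorem 3.2, $\mathrm{ST}_k$ proves the $\Sigma^1_2$ sentence that $\varphi$ has a certificate. Transitive models of $\mathrm{ST}_k$ are correct about well-foundedness, so each of them contains a genuine certificate. By Lemma 3.4, its result is the set defined by $\varphi$. Hence $\mathcal D_k\subseteq\mathcal M_k$.

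For $k=1$, Theorem 2.7 shows that some $\Pi^1_n\text{-}\mathsf{CA}_0$ proves the existence of a certificate. The same argument then applies to its β-models.

For the converses, note that $\mathcal D_k$ is closed under arithmetical definitions. By the formula in Lemma 2.8, it is also closed under the hyperjump. So it is a β-model of $\Pi^1_1\text{-}\mathsf{CA}_0$ [Sim09, VII.1]. It satisfies $\mathrm{Det}_{k+2}$, because the strategies of Theorem 4.6 are definable at order $k$.

By Theorem 2.5, $\mathcal D_{k+1}$ therefore contains a code for a countable well-founded model of $\mathrm{ST}_k$. The sets of numbers in this model can be enumerated arithmetically in the code. So they all belong to $\mathcal D_{k+1}$, as does a diagonal set outside the model. This proves (a).

By Theorem 2.6, $\mathcal D_1$ contains a code for a β-model of $\Pi^1_n\text{-}\mathsf{CA}_0$ for each $n$, and hence all sets of that model. This proves (b). ∎

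Since certificates exist and all have the correct result, every HFL-definable set is $\Delta^1_2$, as stated in the introduction.

## 5. Conclusions

The table summarises the results. Its middle column gives the complexity on finite systems for fixed, sufficiently large arity [ALS07], and for a fixed formula in the last row.

| Order | Model checking on finite systems | Strength of fixpoint induction over the numbers |
|---|---|---|
| $1$ | ExpTime | exactly second-order arithmetic |
| $k\ge2$ | $k$-ExpTime | strictly above $\mathrm{ST}_{k-1}$, at most $\mathrm{ST}_k$ |
| unbounded | elementary | exactly higher-order logic |

On a finite system, each additional order costs one exponential. On an infinite one, it adds one power set to the strength of the logic, although no formula quantifies over sets.

Two questions are not settled here. First, for $k\ge2$ we have not shown that $\mathrm{FI}_k$ reaches all of $\mathrm{ST}_k$. The proof of Theorem 4.7(b) would give this from an analogue of Theorem 2.6 for $\mathrm{Det}_{k+2}$ and finite fragments of $\mathrm{ST}_k$. We expect that the analysis of Aguilera and Kouptchinsky [AK24] supplies one. Second, Lemma 4.2 uses an invariant with auxiliary variables. We do not know whether Park's principle alone, or the cyclic system of [KTK21], has the same strength.

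Finally, no bound on the order suffices even for proving that an ordinary program never reaches an error.

**Corollary 5.1.** *For every $k\ge1$ there is a $\Pi^0_1$ sentence that is provable in $\mathrm{FI}_{k+1}$ but not in $\mathrm{FI}_k$. Moreover, $\mathcal D_k\subsetneq\mathcal D_{k+1}$.*

*Proof.* By Theorems 4.6 and 2.5, $\mathrm{FI}_{k+1}$ proves that $\mathrm{ST}_k$ is consistent. If $\mathrm{FI}_k$ proved this, so would $\mathrm{ST}_k$ by Theorem 3.2, contradicting Gödel's second incompleteness theorem. The last statement follows from Theorem 4.9(a). ∎

## References

- [Acz88] P. Aczel. *Non-Well-Founded Sets.* CSLI, 1988.
- [AK24] J. P. Aguilera, T. Kouptchinsky. The limits of determinacy in higher-order arithmetic. Preprint, 2024.
- [ALS07] R. Axelsson, M. Lange, R. Somla. The complexity of model checking higher-order fixpoint logic. *Log. Methods Comput. Sci.* 3(2:7), 2007.
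- [BKL22] F. Bruse, D. Kronenberger, M. Lange. Capturing bisimulation-invariant exponential-time complexity classes. *GandALF*, 2022.
- [Bra03] J. C. Bradfield. Fixpoints, games and the difference hierarchy. *Theor. Inform. Appl.* 37, 2003.
- [Bru14] F. Bruse. Alternating parity Krivine automata. *MFCS*, 2014.
- [CD23] G. Curzi, A. Das. Computational expressivity of (circular) proofs with fixed points. *LICS*, 2023.
- [Dam82] W. Damm. The IO- and OI-hierarchies. *Theor. Comput. Sci.* 20, 1982.
- [Dup01] J. Duparc. Wadge hierarchy and Veblen hierarchy, Part I: Borel sets of finite rank. *J. Symb. Log.* 66, 2001.
- [EJ91] E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS*, 1991.
- [Fri71] H. Friedman. Higher set theory and mathematical practice. *Ann. Math. Logic* 2, 1971.
- [Gir72] J.-Y. Girard. *Interprétation fonctionnelle et élimination des coupures de l'arithmétique d'ordre supérieur.* Thesis, Paris VII, 1972.
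- [Hac17] S. Hachtman. Calibrating determinacy strength in levels of the Borel hierarchy. *J. Symb. Log.* 82, 2017.
- [HM10] C. Heinatsch, M. Möllerfeld. The determinacy strength of $\Pi^1_2$-comprehension. *Ann. Pure Appl. Logic* 161, 2010.
- [Hoa71] C. A. R. Hoare. Procedures and parameters: an axiomatic approach. *Symposium on Semantics of Algorithmic Languages*, 1971.
- [Kob21] N. Kobayashi. An overview of the HFL model checking project. *HCVS*, 2021.
- [KTK21] M. Kori, T. Tsukada, N. Kobayashi. A cyclic proof system for $\mathrm{HFL}_{\mathbb N}$. *CSL*, 2021.
- [KTW18] N. Kobayashi, T. Tsukada, K. Watanabe. Higher-order program verification via HFL model checking. *ESOP*, 2018.
- [LMS04] C. Löding, P. Madhusudan, O. Serre. Visibly pushdown games. *FSTTCS*, 2004.
- [Lub93] R. S. Lubarsky. μ-definable sets of integers. *J. Symb. Log.* 58, 1993.
- [Mar] D. A. Martin. *Determinacy of Infinitely Long Games.* Book manuscript.
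- [Möl02] M. Möllerfeld. *Generalized Inductive Definitions: The μ-Calculus and $\Pi^1_2$-Comprehension.* Thesis, Münster, 2002.
- [Mos74] Y. N. Moschovakis. *Elementary Induction on Abstract Structures.* North-Holland, 1974.
- [MS14] A. Montalbán, R. A. Shore. The limits of determinacy in second order arithmetic: consistency and complexity strength. *Israel J. Math.* 204, 2014.
- [Ser06] O. Serre. Games with winning conditions of high Borel complexity. *Theor. Comput. Sci.* 350, 2006.
- [Sim09] S. G. Simpson. *Subsystems of Second Order Arithmetic.* 2nd ed., Cambridge University Press, 2009.
- [Tsu20] T. Tsukada. On computability of logical approaches to branching-time property verification of programs. *LICS*, 2020.
- [VV04] M. Viswanathan, R. Viswanathan. A higher order modal fixed point logic. *CONCUR*, 2004.
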